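# Decay of the Cosmological Constant and the Choice of a Conformal Frame in Scalar-Tensor Theories without Homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Brans-Dicke theory with a cosmological constant, the vacuum energy $V\propto e^{-\lambda\sigma}$ in Einstein frame falls as $t^{-2}$ on a homogeneous attractor. Fujii used this behavior to select the physical conformal frame. We prove a decay law for every smooth globally hyperbolic solution with $\lambda>\sqrt2$, assuming only an energy condition on matter. No symmetry, smallness or initial condition is required. Along any worldline joining two events, a power mean of $V$ is at most $K/T^2$, where $T$ is the longest proper time between the events and $K$ is an explicit constant. The proof uses a third conformal frame, in which a positive cosmological constant focuses geodesics. The power of $T$ is optimal. For $2<\lambda^2<6$ we also obtain the optimal coefficient of the accumulated vacuum energy $\int\sqrt V\,dt$, attained by an open universe. The failure of the prototype model and the selection of Einstein frame are thereby extended to arbitrary inhomogeneous solutions, also in the presence of couplings that violate the equivalence principle.

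## 1. Introduction

The observed vacuum energy is of order $10^{-120}$ in Planck units, and the age of the universe is of order $10^{60}$. The scenario of a "decaying cosmological constant" relates the two numbers through a scalar field that grows without limit, giving $\Lambda_{\rm eff}\sim t^{-2}$ [1,2]. Its simplest realization is the Brans-Dicke (BD) theory with a constant $\Lambda$ added in Jordan frame (J frame). In Einstein frame (E frame), $\Lambda$ becomes a potential $V\propto e^{-\lambda\sigma}$.

Fujii [3] asked which frame is then physical. He examined the flat Robertson-Walker (RW) attractor, which carries radiation if $\lambda>2$, together with solutions in which the scalar field "hesitates" for a while. He concluded that neither frame of the prototype BD model is acceptable, and that E frame becomes acceptable if the matter coupling is made scale invariant. Both the decay law and these conclusions were drawn from particular homogeneous solutions.

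The homogeneous dynamics has since been studied thoroughly, for RW models [4,5], for Bianchi models [6] and for several fields [7]. Finite-time limits on the amount of relaxation were obtained recently, again in flat RW spacetime [8]. The decay results known to us without symmetry concern small perturbations. They cover $\lambda^2<2$ [9] and, for the scalar field without matter, $2<\lambda^2<3$ [10]. They do not reach the range $\lambda^2>4$ in which the scenario operates. Nor do they describe a universe with galaxies and black holes, where some region might conceivably keep a large vacuum energy for ever.

We show that the decay is a consequence of the field equations, global hyperbolicity and an energy condition alone. For example, let $\lambda\ge4$, and let matter consist of particles and radiation, coupled as in either of Fujii's classical models. Then every worldline between any two events obeys

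$$
\left(\frac1T\int V^{1/\lambda}\,dt\right)^{\lambda}\le\frac{130}{(\lambda-1)\,T^2},
\tag{1}
$$

where $t$ is proper time in E frame and $T$ is its maximum between the two events. The right-hand side contains neither $\Lambda$ nor any initial data.

Two earlier ideas enter the proof. The first is to treat a scalar-tensor theory by means of the Bakry-Émery Ricci tensor, which has been used to derive singularity theorems in J frame [11]. The second is the Riemannian diameter estimate of Shen and Ye [12], developed further in [13], which applies the second variation formula to a geodesic of a conformally changed metric. The algebra leading to our Eq. (13), including its constant, is the Lorentzian counterpart of theirs.

What we add is the following. The field equations supply the required positivity in a whole family of frames, even though $V>0$ violates the strong energy condition. Since the conformal factor is itself a power of $V$, an estimate on one curve extends to all observers. Finally, a monotonic quantity gives the sharp rate in part of the parameter range.

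Section 2 defines the model and the assumptions. We derive the decay law in Section 3 and the sharp rate in Section 4. Section 5 applies the results to hesitation, nucleosynthesis and the choice of frame, and Section 6 contains concluding remarks. Three Appendices give (A) the geometrical facts we use, (B) an elementary integral, and (C) a counterexample without global hyperbolicity.

## 2. The model

We use the signature $(-+++)$ and units $c=\hbar=8\pi G=1$ in E frame. Quantities in J frame carry the subscript $J$, and those in E frame are unmarked. The Lagrangian is

$$
{\cal L}=\sqrt{-g_J}\left(\tfrac12\xi\phi^2R_J-\tfrac12\epsilon\,g_J^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-\phi^n\Lambda+L_{\rm matter}\right),
\tag{2}
$$

with $\Lambda>0$, $\xi>0$, $n<4$ and $\zeta^{-2}\equiv6+\epsilon/\xi>0$. Putting $\xi\phi^2=e^{2\zeta\sigma}$ and $g_{\mu\nu}=e^{2\zeta\sigma}g_{J\mu\nu}$, we obtain Einstein gravity with a canonical field $\sigma$ and the potential

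$$
V=\xi^{-n/2}\Lambda\,e^{-\lambda\sigma},\qquad\lambda=(4-n)\zeta .
\tag{3}
$$

The field equations are

$$
R_{\mu\nu}=\partial_\mu\sigma\,\partial_\nu\sigma+Vg_{\mu\nu}+{\cal T}_{\mu\nu}-\tfrac12{\cal T}g_{\mu\nu},
\qquad
\Box\sigma=-\lambda V-Q .
\tag{4}
$$

Here ${\cal T}_{\mu\nu}$ is the matter energy-momentum tensor, ${\cal T}$ is its trace, and $Q=(-g)^{-1/2}\,\delta S_{\rm matter}/\delta\sigma$.

Particles of mass $m=m_0e^{-\beta\sigma}$ have $Q=-\beta{\cal T}$. In the prototype model $\beta=\zeta$ for all matter. In the scale-invariant model of [3], $\beta=0$ classically, and the quantum anomaly gives $\beta=c\zeta$ with $c$ depending on the species.

Two known solutions [3,4] will serve for comparison. Both have $\sigma=(2/\lambda)\ln t+{\rm const}$:

$$
\text{flat, with radiation }(\lambda>2):\qquad a\propto t^{1/2},\qquad V=\frac1{\lambda^2t^2};
\tag{5}
$$

$$
\text{open, without matter }(\lambda>\sqrt2):\qquad a=\frac{\lambda t}{\sqrt{\lambda^2-2}},\qquad V=\frac4{\lambda^2t^2}.
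\tag{6}
$$

Now let $u^\mu$ be any unit timelike vector, write $\dot\sigma=u^\mu\partial_\mu\sigma$, and choose a constant $p>0$. Equations (4) give

$$
R_{\mu\nu}u^\mu u^\nu-p\,\Box\sigma=\dot\sigma^2+(p\lambda-1)V+{\cal E}_p,
\qquad
{\cal E}_p\equiv{\cal T}_{\mu\nu}u^\mu u^\nu+\tfrac12{\cal T}+pQ .
\tag{7}
$$

For $p=0$ the term in $V$ is the usual repulsion of a cosmological constant. For $p>1/\lambda$ its sign is reversed.

We make two assumptions.

**(I)** The metric and $\sigma$ are smooth, and the spacetime is globally hyperbolic. This property is the same in all conformal frames. It allows black holes, a big bang, recollapse and any spatial topology.

**(II)** There is a constant $W\ge0$ such that ${\cal E}_p\ge-W$ for all unit timelike $u^\mu$.

The quantity ${\cal E}_p$ is additive over the components of matter. It is non-negative in each of the following cases.

* Matter decoupled from $\sigma$ that obeys the strong energy condition.
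* Particles with any velocity distribution, or a fluid with $0\le P\le\rho/3$, provided $\beta\ge-1/(2p)$. Here ${\cal T}_{\mu\nu}u^\mu u^\nu\ge-{\cal T}\ge0$, so that ${\cal E}_p\ge(\frac12+p\beta)(-{\cal T})$. Different species may have different $\beta$.
* A gauge field with Lagrangian $-\frac14e^{\beta_F\sigma}F^2$, provided $p|\beta_F|\le1$. Here ${\cal E}_p=\frac12e^{\beta_F\sigma}[(1+p\beta_F){\bf E}^2+(1-p\beta_F){\bf B}^2]$.
* In the prototype model, any matter obeying the *weak* energy condition, if we choose $p=1/(2\zeta)$. The trace then cancels in ${\cal E}_p$.

Ordinary matter thus allows $W=0$. We retain $W$ so as to cover a residual dark energy independent of $\sigma$, for which $W$ is its density.

## 3. Decay law

### 3.1 An auxiliary frame

Choose $p$ in the range

$$
\frac1\lambda<p<\min\left(\frac2{\sqrt3},\,\frac\lambda2\right),
\qquad\text{and put}\qquad
q=\frac p\lambda,\quad k=p\lambda-1 .
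\tag{8}
$$

Then $k>0$ and $0<q<1/2$. The range is non-empty exactly when $\lambda>\sqrt2$. It contains $p=1$ exactly when $\lambda>2$, which is the condition imposed in [3].

We introduce the metric

$$
\tilde g_{\mu\nu}=V^{2q}g_{\mu\nu},\qquad d\tau=V^q\,dt .
\tag{9}
$$

It is only a tool, and no clock is supposed to measure $\tau$. We denote $d/d\tau$ by a prime and $d/dt$ by a dot. Along a timelike geodesic of $\tilde g$ with unit tangent $\tilde u^\mu$, Eq. (7) becomes

$$
\tilde R_{\mu\nu}\tilde u^\mu\tilde u^\nu=2p\,\sigma''+(1-2p^2)\,\sigma'^2+V^{-2q}\,(kV+{\cal E}_p),
\tag{10}
$$

as shown in Appendix A. For $p=\zeta$ this is the J frame relation of [11].

Let the event $y$ lie in the chronological future of $x$. By (I), a timelike geodesic $\tilde\gamma$ of $\tilde g$ maximizes $\tau$ among all causal curves from $x$ to $y$. We substitute (10) into the second variation inequality (A.1) and integrate the term in $\sigma''$ by parts. For any function $\psi$ on $\tilde\gamma$ that vanishes at the ends, this gives

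$$
\int\left[3\psi'^2+4p\,\sigma'\psi\psi'-(1-2p^2)\sigma'^2\psi^2-V^{-2q}(kV+{\cal E}_p)\psi^2\right]d\tau\ge0 .
\tag{11}
$$

We return to the E frame proper time $0\le t\le\ell$ along $\tilde\gamma$, and write $\psi=V^{q/2}\chi$. Then $\psi'=V^{-q/2}(\dot\chi-\frac12p\dot\sigma\chi)$ and $\sigma'=V^{-q}\dot\sigma$. All the conformal factors cancel, leaving

$$
\int_0^\ell(kV+{\cal E}_p)\chi^2\,dt\le\int_0^\ell\left[3\dot\chi^2+p\,\dot\sigma\chi\dot\chi-\left(1-\tfrac34p^2\right)\dot\sigma^2\chi^2\right]dt .
\tag{12}
$$

We know nothing about $\dot\sigma$. However, $p^2<4/3$, so the last two terms together are at most $p^2\dot\chi^2/(4-3p^2)$, whatever its value. Using (II), we obtain

$$
\int_0^\ell(kV-W)\chi^2\,dt\le b_p\int_0^\ell\dot\chi^2\,dt,
\qquad
b_p=3+\frac{p^2}{4-3p^2}.
\tag{13}
$$

By approximation, (13) holds for all absolutely continuous $\chi$ with square-integrable derivative and $\chi(0)=\chi(\ell)=0$.

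As a check, take $p=1$, $\lambda=2$ and a comoving worldline in (6). Then (13) reads $\int\chi^2t^{-2}dt\le4\int\dot\chi^2dt$, which is Hardy's inequality with its best constant.

### 3.2 Arbitrary worldlines

Equation (13) concerns a single curve, which need not be a free fall in either J frame or E frame. We now use it to bound the quantity that this curve maximizes.

Hölder's inequality gives

$$
\int_0^\ell V^q\,dt\le\left(\int_0^\ell V\chi^2\,dt\right)^q\left(\int_0^\ell\chi^{-2q/(1-q)}\,dt\right)^{1-q}.
\tag{14}
$$

From (13) and Wirtinger's inequality $\int\chi^2\le(\ell/\pi)^2\int\dot\chi^2$ we have

$$
\int_0^\ell V\chi^2\,dt\le\frac1k\left(b_p+\frac{W\ell^2}{\pi^2}\right)\int_0^\ell\dot\chi^2\,dt .
$$

We choose $\chi=[s(1-s)]^{1-q}$ with $s=t/\ell$. The two remaining integrals converge because $q<1/2$, and are evaluated in Appendix B. The result is

$$
\int_{\tilde\gamma}V^q\,dt\le\ell\,\bar V(\ell)^q,
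\tag{15}
$$

where

$$
\bar V(\ell)=\frac{C_q}{p\lambda-1}\left(\frac{b_p}{\ell^2}+\frac W{\pi^2}\right),
\qquad
C_q=\frac{(1-q)^2}{3-4q}\left[\frac{\Gamma(1-2q)^2}{\Gamma(2-4q)}\right]^{1/q}.
\tag{16}
$$

The left-hand side of (15) is the $\tilde g$-length of $\tilde\gamma$, so no other causal curve from $x$ to $y$ gives a larger value. The right-hand side increases with $\ell$, again because $q<1/2$. Moreover $\ell$ cannot exceed the longest E frame proper time from $x$ to $y$. We have thus proved our main result.

> **Decay law.** *Let $\lambda>\sqrt2$, let $p$ obey (8), and assume (I) and (II). Let $T>0$ be the longest E frame proper time from an event $x$ to an event $y$. Then every causal curve $\gamma$ from $x$ to $y$ satisfies*
> $$
> \left(\frac1T\int_\gamma V^q\,dt\right)^{1/q}\le\bar V(T).
> \tag{17}
> $$
> *For $W=0$ the right-hand side is $K/T^2$, with $K=C_qb_p/(p\lambda-1)$.*

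Since $b_1=4$, and $C_q\le\pi^4/3$ for $q\le1/4$, Eq. (1) is a special case.

It follows from (17) that, for any $N>0$, no observer traveling from $x$ to $y$ spends a proper time longer than $TN^{-q}$ in the region $V\ge N\bar V(T)$.

We can also bound the growth of the field. Let $\gamma$ have proper length $L>0$, and let $\langle\sigma\rangle$ be the average of $\sigma$ over its proper time. Jensen's inequality and (17) give

$$
e^{-p(\langle\sigma\rangle-\sigma(x))}\le\frac1L\int_\gamma\left(\frac V{V(x)}\right)^qdt\le\frac TL\left(\frac{\bar V(T)}{V(x)}\right)^q,
$$

and therefore

$$
\langle\sigma\rangle-\sigma(x)\ \ge\ \frac1\lambda\ln\frac{V(x)}{\bar V(T)}-\frac1p\ln\frac TL .
\tag{18}
$$

The last term vanishes on a longest worldline, which always exists and is a geodesic in E frame. For $W=0$ the right-hand side is then $(2/\lambda)\ln T+{\rm const}$. On average, the field grows at least as fast as on the attractor (5), with the same coefficient of $\ln T$.

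### 3.3 Optimality and steeper potentials

In (5) and (6) we have $V=v/t^2$ with constant $v$, and comoving worldlines are longest. Apply (17) between $t_0$ and $t_0+T$, and let $t_0\to0$. The left-hand side tends to $v(1-2q)^{-1/q}T^{-2}$ for $q<1/2$, and diverges for $q\ge1/2$. Hence the power $T^{-2}$ cannot be improved, and no bound of this form holds for $q\ge1/2$. Appendix C shows that global hyperbolicity cannot be omitted.

An exact exponential is not essential. Consider any potential $U(\sigma)>0$ with $-dU/d\sigma\ge\lambda U$ for all $\sigma$, as may arise from another nonminimal coupling. For given $T$, define $\sigma_T$ by $U(\sigma_T)=T^{-2}$, and put $V=T^{-2}e^{-\lambda(\sigma-\sigma_T)}$.

We have $U\ge V$ for $\sigma\le\sigma_T$, and $V\le T^{-2}$ otherwise. The potential term in (7) therefore obeys

$$
-U-p\,\frac{dU}{d\sigma}\ \ge\ kU\ \ge\ kV-\frac k{T^2}.
$$

The proof goes through with $W$ replaced by $W+k/T^2$. For $W=0$ it gives, on every causal curve from $x$ to $y$,

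$$
\frac1T\int_\gamma e^{p(\sigma_T-\sigma)}\,dt\le\left(K+\frac{C_q}{\pi^2}\right)^q .
\tag{19}
$$

## 4. The sharp rate

At the borderline $q=1/2$, the quantity $\int\sqrt V\,dt$ grows logarithmically on both (5) and (6). Apart from a factor $\sqrt3$, it is the number of e-folds that the vacuum energy would produce by itself. We determine its largest possible growth for $2<\lambda^2<6$.

We assume (I), and ${\cal E}_p\ge0$ with $p=\lambda/2$. Now $\tilde g=Vg$, and (10) still applies. Define

$$
\nu=\sqrt{3-\lambda^2/2},\qquad\kappa=\frac3{2(\lambda-\nu)}.
\tag{20}
$$

In the stated range $0<\nu<\lambda$, and $3k=\lambda^2-\nu^2$.

Let $\Sigma_0$ and $\Sigma_1$ be smooth compact spacelike Cauchy surfaces, with $\Sigma_1$ in the chronological future of $\Sigma_0$. On each surface let $3H$ be the expansion of the future unit normal, and $\dot\sigma$ the normal derivative, both in E frame. We suppose that both surfaces are expanding, in the sense that

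$$
\Theta\equiv\frac{3H-\frac12\lambda\dot\sigma}{\sqrt V}\ge0 .
\tag{21}
$$

This is automatic if $H>0$, the scalar curvature of the surface is non-positive, and the matter density is non-negative, because the Hamiltonian constraint then gives $|\dot\sigma|\le\sqrt6H$. Nothing is assumed about the expansion between the two surfaces.

Let $\tilde\gamma$ maximize the $\tilde g$-length from $\Sigma_0$ to $\Sigma_1$, and call this length $S$. According to Appendix A, there is a smooth function $\theta$ on $[0,S]$ such that

$$
\theta'\le-\tfrac13\theta^2-\tilde R_{\mu\nu}\tilde u^\mu\tilde u^\nu .
$$

At the two ends it equals the expansion of the surfaces in $\tilde g$, which is $(3H-\frac32\lambda\dot\sigma)/\sqrt V$. We therefore extend $\Theta$ along the curve by $\Theta=\theta+\lambda\sigma'$. Equation (10) gives

$$
-3\Theta'\ \ge\ \Theta^2-2\lambda\Theta\sigma'+\nu^2\sigma'^2+\lambda^2-\nu^2 .
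\tag{22}
$$

At any zero of $\Theta$ we have $\Theta'<0$. Once negative, $\Theta$ could never return to zero. Since $\Theta(S)\ge0$, we conclude that $\Theta\ge0$ on the whole curve.

The right-hand side of (22) is identically equal to

$$
(\Theta-\nu\sigma'-\lambda+\nu)^2-2(\lambda-\nu)(\Theta+\nu)(\sigma'-1).
$$

Dividing by $2(\lambda-\nu)(\Theta+\nu)>0$, we find that

$$
F\equiv\sigma-\kappa\ln(\Theta+\nu)
\qquad\text{obeys}\qquad
F'-1\ \ge\ \frac{(\Theta-\nu\sigma'-\lambda+\nu)^2}{2(\lambda-\nu)(\Theta+\nu)}\ \ge\ 0 .
\tag{23}
$$

Integration gives $S\le F(S)-F(0)$. Using $\Theta\ge0$, it also gives

$$
\sigma(\tau)\ge\sigma(0)+\tau-\kappa\ln\left(1+\Theta(0)/\nu\right).
$$

Thus $V^{-1/2}\ge e^{\lambda\tau/2}/D$ on $\tilde\gamma$, where

$$
D=\max_{\Sigma_0}\ \sqrt V\,\left(1+\Theta/\nu\right)^{\lambda\kappa/2}.
$$

The E frame length of $\tilde\gamma$, which is $\int V^{-1/2}d\tau$, is therefore at least $2(e^{\lambda S/2}-1)/(\lambda D)$. Since $S$ bounds $\int\sqrt V\,dt$ on every causal curve between the surfaces, we have the following result.

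> **Sharp rate.** *Under the assumptions of this section, let $T$ be the longest E frame proper time from $\Sigma_0$ to $\Sigma_1$. Every causal curve $\gamma$ between them satisfies*
> $$
> \int_\gamma\sqrt V\,dt\le\max_{\Sigma_1}F-\min_{\Sigma_0}F,
> \qquad
> \int_\gamma\sqrt V\,dt\le\frac2\lambda\ln\left(1+\frac\lambda2DT\right).
> \tag{24}
> $$

Consider the open solution (6) with compact hyperbolic slices. It has $\Theta=\lambda$ and $\sigma'=1$. The first inequality is then an equality, and $\int\sqrt V\,dt=(2/\lambda)\ln(1+T/t_0)$, so the coefficient $2/\lambda$ in the second is optimal.

In this asymptotic sense, no inhomogeneity or anisotropy slows the decay more than uniform negative curvature does. The flat attractor (5) has the coefficient $1/\lambda$.

## 5. Comparison with standard cosmology

We return to the assumptions of Section 3.

### 5.1 Hesitation behavior

Suppose that $\sigma$ rises by no more than $\Delta$ above $\sigma(x)$ along a longest worldline from $x$ to $y$. For $W=0$, Eq. (18) gives

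$$
T\le e^{\lambda\Delta/2}\sqrt{K/V(x)} .
\tag{25}
$$

Hesitation therefore always ends, and within a time of order $V^{-1/2}$. No distribution of matter obeying (II), and no gravitational or scalar waves, can prolong it beyond (25).

### 5.2 Nucleosynthesis in the prototype model

The standard analysis of nucleosynthesis takes both the particle masses and $G$ to be constant. Either one can be made constant by a choice of frame, but the product $Gm^2$ is the same in every frame. Here $G$ is defined by the coefficient of the curvature in the action. If any frame is to be acceptable over a given period, the E frame mass must therefore be nearly constant:

$$
\left|\ln\left(m/m(x)\right)\right|\le\delta .
\tag{26}
$$

Take the prototype model with $n=0$ and $\zeta>1/2$, as in [3], so that $\lambda=4\zeta$ and $\beta=\zeta$. The choice $p=1/(2\zeta)$ satisfies (8), with $k=1$, $q=1/(8\zeta^2)$ and $b_p<4$. Only the weak energy condition is needed.

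If (26) holds along a longest worldline of duration $T$, then (25) applies with $\Delta=\delta/\zeta$. Expressing $G$ and $T$ in the particle units at $x$, we obtain

$$
\Lambda\le\frac{K\,e^{4\delta}}{8\pi G\,T^2}.
\tag{27}
$$

This restricts the constant in the Lagrangian itself, because $V/m^4=\Lambda/m_0^4$ never changes in the prototype model.

For $\zeta^2\ge1/2$ we have $K<130$. Keeping $Gm^2$ within about 10% ($\delta=0.05$) for $T=10^3\,$s then requires $\Lambda^{1/4}<0.15\,$MeV. Unless $\Lambda$ has been tuned to be this small, *no* solution obeying (I) and (II) meets the criterion in *any* frame.

The relation $t_J\propto t^{1/2}$, found on the attractor in [3], also has a general form. For particles and radiation with $1/2<\zeta<2/\sqrt3$, we may take $p=\zeta$, that is, $q=1/4$. Since $dt_J=(V/\Lambda)^{1/4}dt$, Eq. (17) says that every observer from $x$ to $y$ records a J frame time

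$$
t_J\le(K/\Lambda)^{1/4}\,T^{1/2}.
\tag{28}
$$

For $\zeta=1$, the value used in the examples of [3], we have $K^{1/4}=\pi(3/8)^{1/4}<2.5$. The corresponding coefficient on the attractor is 1.

### 5.3 Selecting the frame

Now allow general couplings subject to (II). Suppose that a species with $\beta\ne0$ obeys (26) along a worldline of length $L$. Then $\langle\sigma\rangle-\sigma(x)\le\delta/|\beta|$, and (18) gives

$$
|\beta|\left[\frac1\lambda\ln\frac{V(x)}{\bar V(T)}-\frac1p\ln\frac TL\right]\le\delta .
\tag{29}
$$

For $W=0$, the bracket diverges along any worldline on which $T\to\infty$ with $T/L$ bounded. Then $Gm^2$ stays within fixed positive limits only if $\beta=0$. Masses must be constant in E frame, and hence proportional to $\phi$ in J frame. This is the scale-invariant coupling proposed in [3], now obtained without reference to any particular solution.

A finite age leaves room for a small anomaly $\beta=c\zeta$. As an illustration, take $n=0$, $\lambda\ge4$, $p=1$ and $L=T=4\times10^{17}\,$s. Allow a residual dark energy with $WT^2\le2$, so that $\bar VT^2<46$. Suppose that at the age of 1 s the potential was at least $10^{-3}$ of the standard density $3/(4t^2)$. The bracket in (29) then exceeds $70/\lambda$, and $\delta=0.05$ gives

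$$
|c|<3\times10^{-3}.
\tag{30}
$$

Tests of the equivalence principle [14] are far more restrictive for an unscreened force of long range. The interest of (30) is that it uses no measurement of a force and no model of the intervening expansion.

## 6. Concluding remarks

The decay $V\lesssim T^{-2}$ does not depend on the existence or the stability of an attractor. It is a focusing effect, valid in every globally hyperbolic solution that obeys the energy condition. The rejection of the prototype model and the selection of E frame hold with the same generality.

The result has definite limits. Equation (17) bounds a mean, and permits brief intervals of large $V$. It weakens for observers whose proper time is much shorter than $T$. It asserts neither convergence to an RW solution nor long-time existence, since a recollapsing region satisfies it by having a small $T$. Shocks fall outside (I). A coherent massive scalar field decoupled from $\sigma$ is covered only through $W$.

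For large $\lambda$ our constant $K$ is of order $1/\lambda$, whereas the solutions (5) and (6) have $Vt^2$ of order $1/\lambda^2$. We have not determined whether this gap can be closed, or whether a bound like (17) holds for $\lambda\le\sqrt2$.

Finally, we have treated the anomalous couplings as free parameters. Their values depend on how scale invariance is realized in the quantum theory, and the fifth force is absent if the invariance is exact [15]. A vacuum energy that is constant in E frame is not relaxed by the mechanism at all, so that part of the cosmological constant problem [16] remains.

## Appendices

### A. Geometrical facts

We use the following standard results [17]. In a globally hyperbolic spacetime, two chronologically related events are joined by a timelike geodesic that is longest among all causal curves between them. Its length is finite and depends continuously on the events. There is consequently also a longest geodesic between two compact spacelike Cauchy surfaces, and it meets both orthogonally.

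Vary such a geodesic of $\tilde g$ along $\psi e_i$, where $e_1,e_2,e_3$ are parallel orthonormal vectors normal to it. Each second variation of the length is non-positive. Summing over $i$ gives

$$
I[\psi]\equiv\int_0^S\left(3\psi'^2-\tilde R_{\mu\nu}\tilde u^\mu\tilde u^\nu\psi^2\right)d\tau+\theta_0\psi(0)^2-\theta_1\psi(S)^2\ge0 .
\tag{A.1}
$$

For fixed end points, $\psi$ vanishes at the ends and the boundary terms are absent. For two surfaces, $\psi$ is arbitrary, and $\theta_0,\theta_1$ are the expansions of their future unit normals in $\tilde g$.

In the latter case, let $\psi$ be the lowest eigenfunction of the quadratic form $I$. It obeys

$$
-3\psi''-\tilde R_{\mu\nu}\tilde u^\mu\tilde u^\nu\psi=\mu\psi,\qquad
3\psi'(0)=\theta_0\psi(0),\qquad3\psi'(S)=\theta_1\psi(S),
$$

with $\mu\ge0$ by (A.1). As the ground state of a regular Sturm-Liouville problem with these boundary conditions, it has no zero on $[0,S]$. The function $\theta=3\psi'/\psi$ therefore has end values $\theta_0,\theta_1$ and satisfies

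$$
\theta'=-\tfrac13\theta^2-\tilde R_{\mu\nu}\tilde u^\mu\tilde u^\nu-\mu .
$$

This is the function used in Section 4.

It remains to derive (10). For $\tilde g=e^{2\omega}g$ in four dimensions,

$$
\tilde R_{\mu\nu}=R_{\mu\nu}-2\nabla_\mu\nabla_\nu\omega+2\partial_\mu\omega\,\partial_\nu\omega-\left[\Box\omega+2(\partial\omega)^2\right]g_{\mu\nu},
$$

$$
\tilde\nabla_\mu\tilde\nabla_\nu\omega=\nabla_\mu\nabla_\nu\omega-2\partial_\mu\omega\,\partial_\nu\omega+(\partial\omega)^2g_{\mu\nu}.
$$

Adding twice the second equation to the first, we get

$$
\tilde R_{\mu\nu}+2\tilde\nabla_\mu\tilde\nabla_\nu\omega=R_{\mu\nu}-2\partial_\mu\omega\,\partial_\nu\omega-(\Box\omega)\,g_{\mu\nu}.
\tag{A.2}
$$

The indefinite quantity $(\partial\omega)^2$ has canceled. This is why spatial gradients of $\sigma$ never have to be estimated.

Put $\omega=q\ln V=-p\sigma+{\rm const}$, and contract twice with $\tilde u^\mu=V^{-q}u^\mu$. Along a geodesic of $\tilde g$ this gives

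$$
\tilde R_{\mu\nu}\tilde u^\mu\tilde u^\nu-2p\sigma''=V^{-2q}\left(R_{\mu\nu}u^\mu u^\nu-2p^2\dot\sigma^2-p\,\Box\sigma\right).
$$

Together with (7), this is (10), for any $p$.

### B. The constant $C_q$

Let

$$
B_q=\int_0^1[s(1-s)]^{-2q}\,ds=\frac{\Gamma(1-2q)^2}{\Gamma(2-4q)}.
$$

The recursion for the Gamma function gives

$$
\int_0^1[s(1-s)]^{1-2q}\,ds=\frac{1-2q}{2(3-4q)}\,B_q .
$$

For $\chi=[s(1-s)]^{1-q}$, using $(1-2s)^2=1-4s(1-s)$, we find

$$
\int_0^\ell\dot\chi^2\,dt=\frac{(1-q)^2}{3-4q}\,\frac{B_q}\ell,
\qquad
\int_0^\ell\chi^{-2q/(1-q)}\,dt=\ell B_q .
\tag{B.1}
$$

Substitution into (14) gives (15) and (16).

The quantity $B_q^{1/q}$ is a power mean of $[s(1-s)]^{-2}$, and so increases with $q$. Also $B_{1/4}=\pi$, and $(1-q)^2/(3-4q)\le1/3$ for $0<q<1/2$. Hence $C_q\le\pi^4/3$ for $q\le1/4$. At $q=1/4$ the exact value is $9\pi^4/32$.

### C. A solution that is not globally hyperbolic

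For $\lambda^2>6$ put $\alpha=2/\lambda^2$, and consider on $z>0$ the static domain wall

$$
ds^2=z^{2\alpha}\left(-d\eta^2+dx_1^2+dx_2^2\right)+dz^2,\qquad
\sigma=\frac2\lambda\ln z+{\rm const},\qquad
V=\frac{\alpha(1-3\alpha)}{z^2}>0 .
\tag{C.1}
$$

One has $R_{zz}=3\alpha(1-\alpha)/z^2$, $R_{ij}=\alpha(1-3\alpha)g_{ij}/z^2$ in the other three directions, and $\Box\sigma=2(3\alpha-1)/(\lambda z^2)$. Thus (4) holds without matter. There is a timelike singularity at $z=0$.

Take two events on a static worldline at $z=z_0$, separated by a coordinate time $\eta$. Along this worldline $\int V^qdt$ is proportional to $\eta$. On any causal curve between the events, $z^{1-\alpha}\le z_0^{1-\alpha}+(1-\alpha)\eta$. The supremum of the proper time is therefore $T=O(\eta^{1/(1-\alpha)})$ for large $\eta$.

The condition $p>1/\lambda$ is the same as $2q>\alpha$, so that $T^{1-2q}/\eta\to0$. Inequality (17) with $W=0$ thus fails for every $p$ in the range (8), whatever constant is used in place of $K$.
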